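\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rough potentials and positive energies]%
{On the wave equation with a rough potential and no condition at positive energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the optimal dispersive estimate for the three dimensional wave equation with a potential of finite Kato norm whose essential form bound is below a universal constant. Nothing is assumed at positive energies, and the Kato norm need not be small, either locally or at infinity. In this class the estimate holds if and only if the energy is coercive. The main tool is a Carleman estimate which excludes embedded eigenvalues, in particular for every potential in the Kato closure of the test functions.
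\end{abstract}

\maketitle

\section{Introduction}

The free wave on $\R^3$ with data $(0,f)$ satisfies the \emph{dispersive estimate}
\begin{equation}\label{eq.disp}
  \|u(t,\cdot)\|_{L^\infty}\le C\,t^{-1}\|\nabla f\|_{L^1},
\end{equation}
and hence also its weaker Besov form
\begin{equation}\label{eq.besov}
  \|u(t,\cdot)\|_{L^\infty}\le C\,t^{-1}\|f\|_{\dot B^1_{1,1}}.
\end{equation}
We ask for which real potentials these estimates survive for the problem
\begin{equation}\label{eq.wave}
  u_{tt}-\Delta u+V(x)u=0,\qquad u(0,x)=0,\qquad u_t(0,x)=f(x).
\end{equation}
All estimates are stated for $t>0$ and $f\in C_0^\infty(\R^3)$; they extend by density. Two scale invariant norms of $V$ will be relevant.

\begin{definition}
The \emph{Kato norm} and the \emph{form bound} of a function $V$ on $\R^3$ are
\[
 \|V\|_K=\sup_x\int\frac{|V(y)|}{|x-y|}\,dy,\qquad
 \|V\|_F=\sup_{0\ne u\in\dot H^1}\frac{\int|V||u|^2}{\int|\nabla u|^2}.
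\]
We write $K$ for the space of functions with finite Kato norm, $L^\infty_c$ for the bounded functions with compact support, and $K_0$ for the closure of $L^\infty_c$ in $K$. The \emph{essential form bound} of $V$ is
\[
 \beta(V)=\inf\{\|V-V_1\|_F:\ V_1\in L^\infty_c\}.
\]
\end{definition}

By Schur's test $\|V\|_F\le\|V\|_K/4\pi$, so that $\beta=0$ on $K_0$. The form bound is also controlled by the $L^{3/2,\infty}$ norm and by the Rollnik norm. Hence $\beta=0$ on the Lorentz spaces $L^{3/2,q}$, $q<\infty$, and on the Rollnik class.

When $\beta(V)<1$, the energy
\[
 \E(u)=\int|\nabla u|^2+V|u|^2
\]
defines a selfadjoint operator $H=-\Delta+V$, and \eqref{eq.wave} is solved by $u=S(t)f$, where $S(t)=\sin(t\sqrt H)/\sqrt H$. Let $\Pi$ be the spectral projection of $H$ on $]0,\infty[$. For $V\in K$, the \emph{non resonance condition} at the energy $k^2$, $k\ge0$, is
\begin{equation}\label{eq.reson}
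 v(x)+\frac1{4\pi}\int\frac{e^{ik|x-y|}}{|x-y|}V(y)v(y)\,dy=0,\quad v\in L^\infty
 \quad\Longrightarrow\quad v=0.
\end{equation}
We say that \emph{zero is regular} if it holds for $k=0$.

After the work of Georgiev and Visciglia \cite{GeV} on nonnegative H\"older potentials, and of Rodnianski and Schlag \cite{RS} on the Schr\"odinger equation with small Kato norm, D'Ancona and Pierfelice \cite[Theorem 1.1]{DP} proved \eqref{eq.besov} for large potentials $V=V_1+V_2$ of Kato class. They assume that $V_1\in K$ has compact support, that
\begin{equation}\label{eq.DP}
 \|V_2\|_K\Big(1+\frac{\|V_1\|_K}{4\pi}\Big)<4\pi,\qquad \|V_-\|_K<2\pi,
\end{equation}
and that \eqref{eq.reson} holds for all $k\ge0$. The best later result in this direction that we know is due to Beceanu and Goldberg \cite{BG1}, \cite{BG2} (see also \cite{BDH}): if $V\in K_0$, zero is regular, and $H$ has no positive eigenvalues, then $S(t)\Pi f$ satisfies \eqref{eq.disp}. The theorems of Ionescu and Jerison \cite{IJ} and of Koch and Tataru \cite{KT} exclude positive eigenvalues when $V\in L^{3/2}$, but they do not cover $K_0$. The absence of such eigenvalues is still a separate hypothesis in \cite{BG3}.

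Thus these results need both a Kato norm which is small at infinity and a spectral hypothesis at every positive energy. Our main theorem needs neither.

\begin{theorem}\label{th.main}
There is a universal constant $\beta_0\in\,]0,1[$ with the following property. Let $V$ be a real potential on $\R^3$ with
\[
 \|V\|_K<\infty,\qquad\beta(V)<\beta_0 .
\]

a) If zero is regular, then
\begin{equation}\label{eq.proj}
 \|S(t)\Pi f\|_{L^\infty}\le C\,t^{-1}\|\nabla f\|_{L^1}.
\end{equation}

b) The following properties are equivalent:
\begin{itemize}
\item[i)] the energy is coercive: $\E(u)\ge c\|\nabla u\|_{L^2}^2$ on $H^1$, for some $c>0$;
\item[ii)] the solutions of \eqref{eq.wave} satisfy \eqref{eq.disp};
\item[iii)] the solutions of \eqref{eq.wave} satisfy \eqref{eq.besov};
\item[iv)] $(S(t)f,f)_{L^2}\to0$ as $t\to\infty$, for every $f\in C_0^\infty$.
\end{itemize}
\end{theorem}

Since $\E(u)\ge(1-\|V_-\|_F)\|\nabla u\|_{L^2}^2$, we obtain a criterion with no spectral assumption at all.

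\begin{corollary}\label{cor.main}
Let $V$ be real, with $V\in K_0$ or $V\in K\cap L^{3/2,q}$ for some $q<\infty$. If $\|V_-\|_K<4\pi$, and in particular if $V\ge0$, then the solutions of \eqref{eq.wave} satisfy \eqref{eq.disp}.
\end{corollary}

The following remarks discuss the hypotheses and state the accompanying results.

\begin{remark}
The class in Theorem \ref{th.main} is much larger than $K_0$. Fix any $A>0$, and let $W_j=Aj^{-4}|x|^{-2}$ for $1<|x|<e^{j^4}$ and $W_j=0$ elsewhere. Then $\|W_j\|_K=4\pi A$ and $\int W_j^{3/2}=4\pi A^{3/2}j^{-2}$. A sum $V$ of sufficiently distant translates of the $W_j$ belongs to $K\cap L^{3/2}$, so Corollary \ref{cor.main} applies. However, the Kato norm of $V$ outside any ball is at least $4\pi A$.
\end{remark}

\begin{remark}
The hypothesis at positive energies is removed by the following result, which does not require a finite Kato norm.

\begin{theorem}\label{th.eigen}
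If $V$ is real and $\beta(V)<\beta_0$, then $H$ has no positive eigenvalues. This applies to all real potentials in $K_0$ and to all real Rollnik potentials.
\end{theorem}

Consequently the assumption on positive eigenvalues can be deleted from the theorems of \cite{BG1}, \cite{BG2}, \cite{BG3} on real potentials in $K_0$. For instance, \cite[Theorem 1]{BG1} now gives $\|e^{-itH}\Pi f\|_{L^\infty}\le Ct^{-3/2}\|f\|_{L^1}$ whenever $V\in K_0$ is real and zero is regular (see Lemma \ref{lem.fredholm}).

In dimension three, unique continuation was proved by Sawyer \cite{Sa} for the Kato class, and by Kinzebulatov and Shartser \cite{KS} for potentials with small local form bound. These results exclude positive eigenvalues when, in addition, $V$ has compact support. Fanelli, Krej\v{c}i\v{r}\'{\i}k and Vega \cite{FKV} exclude them under the global smallness condition $\|V\|_F<1$.
\end{remark}

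\begin{remark}
We do not compute $\beta_0$, and we do not know whether it can be replaced by $1$. In the remaining range we keep a spectral hypothesis.

\begin{theorem}\label{th.bis}
Let $V\in K$ be real with $\beta(V)<1$. Assume either that $H$ has no positive eigenvalues, or that \eqref{eq.reson} holds for all $k>0$. Then both conclusions of Theorem \ref{th.main} hold.
\end{theorem}

Theorem \ref{th.main} is the combination of Theorems \ref{th.eigen} and \ref{th.bis}. Moreover, Theorem \ref{th.bis} contains the whole of \cite[Theorem 1.1]{DP}, with the stronger conclusion \eqref{eq.disp}. Indeed, the restriction of a Kato class function to a ball lies in $K_0$, so \eqref{eq.DP} gives $\beta(V)\le\|V_2\|_K/4\pi<1$, as well as coercivity.
\end{remark}

\begin{remark}
Neither hypothesis of Theorem \ref{th.main} can be omitted. Concerning the Kato norm, we have a complete description in the attractive case.

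\begin{theorem}\label{th.neg}
Let $V\le0$ be form bounded with respect to $-\Delta$, with relative bound less than $1$. Then each of the estimates \eqref{eq.disp}, \eqref{eq.besov} holds for \eqref{eq.wave} if and only if $\|V\|_K<\infty$ and $\|V\|_F<1$.
\end{theorem}

The case of $L^{3/2,q}$, $1<q<\infty$, was left open in \cite{DP}. By Theorem \ref{th.neg} the estimate fails for arbitrarily small potentials in these spaces, such as $-c|x|^{-2}|\log|x||^{-1}\mathbf 1_{|x|<1/2}$. By Theorem \ref{th.main} it holds as soon as the Kato norm is finite and the energy is coercive. Concerning $\beta(V)$, we have the following example.

\begin{theorem}\label{th.example}
There is a bounded real potential $V\in K$, tending to zero at infinity, for which the energy is coercive but \eqref{eq.besov} fails.
\end{theorem}

This potential changes sign. We do not know whether a restriction on $\beta(V)$ is needed when $V\ge0$.
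\end{remark}

\begin{remark}
The scheme of the proof of Theorem \ref{th.eigen} is that of Koch and Tataru \cite{KT}: an $L^2$ Carleman estimate, with a weight flattened at infinity, is used to glue local parametrices. The new ingredient is the parametrix. It is an average over the energy of Faddeev's Green functions \cite{F}, and its kernel is bounded by $C/|x-y|$ uniformly in all parameters. Theorem \ref{th.bis} uses the Wiener algebra method of \cite{BG1}, \cite{BG2}. We go beyond $K_0$ by combining that method with a theorem of Frazier, Nazarov and Verbitsky \cite{FNV} and a compactness argument.
\end{remark}

Section \ref{sec.free} treats the free resolvent and constructs the parametrix. The Carleman estimate is proved in Section \ref{sec.carl} and applied to $H$ in Section \ref{sec.pert}. In Section \ref{sec.spectral} we invert the operator which appears in Duhamel's formula. Section \ref{sec.final} completes the proofs of the theorems.

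\section{Properties of the free resolvent}\label{sec.free}

For $\im k\ge0$ we denote by $R_0(k)$ the operator with kernel $e^{ik|x-y|}/4\pi|x-y|$, and we set $N=R_0(0)$. A norm without subscript is the norm of $L^2(\R^3)$, or the operator norm on that space. We have
\begin{equation}\label{eq.basic}
 |R_0(k)g|\le N|g|,\qquad
 \|VR_0(k)g\|_{L^1}\le\frac{\|V\|_K}{4\pi}\|g\|_{L^1},\qquad
 \big\||V|^{1/2}N|V|^{1/2}\big\|=\|V\|_F .
\end{equation}
For $V\in K$, the operator $VR_0(k)$ on $L^1$ is strongly continuous in $k$, by dominated convergence. Also $L^1\cap K\subset\dot H^{-1}$, because $4\pi(N|g|,|g|)\le\|g\|_{L^1}\|g\|_K$.

\begin{lemma}\label{lem.compact}
If $W\in L^\infty_c$, then $WR_0(k)$ is compact on $L^1$, is norm continuous in $k$, and maps $L^1$ into $K$.
\end{lemma}

\begin{proof}
The map $y\mapsto W(\cdot)e^{ik|\cdot-y|}/|\cdot-y|$ is continuous with values in $L^1$ and vanishes at infinity. Its range is therefore precompact, and this gives compactness. The same map is bounded with values in $L^2$, and compactly supported $L^2$ functions belong to $K$. Norm continuity follows from $|e^{ikd}-e^{ik'd}|\le d|k-k'|$.
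\end{proof}

The next fact is due to Goldberg \cite{G}; we include a proof.

\begin{lemma}\label{lem.goldberg}
Let $g\in L^1\cap K$ and $k\in\R\setminus\{0\}$. If $(R_0(k)g,g)$ is real, then $R_0(k)g\in H^1$.
\end{lemma}

\begin{proof}
Write $d=|x-y|$. The hypothesis says that $\iint d^{-1}\sin(kd)g(y)\overline{g(x)}=0$. Hence, for $\sigma>0$,
\begin{multline*}
 \|R_0(k+i\sigma)g\|^2=\frac{\im(R_0(k+i\sigma)g,g)}{2k\sigma}\\
 =\frac1{8\pi k}\iint\sin(kd)\frac{e^{-\sigma d}-1}{\sigma d}g(y)\overline{g(x)}\,dx\,dy
 \le\frac{\|g\|_{L^1}^2}{8\pi|k|}.
\end{multline*}
By Fatou's lemma $v=R_0(k)g\in L^2$. Then $-\Delta v=k^2v+g\in H^{-1}$, so $v\in H^1$.
\end{proof}

We turn to the resolvent conjugated with an exponential, starting from a bound for the Bessel function $J_0$. We write $x=(x',z)\in\R^2\times\R$ and $\rho=|x'|$.

\begin{lemma}\label{lem.bessel}
Let $\lambda\in\R$, $\rho>0$, $z\neq0$, and let $I$ be an interval contained in $M=\{\mu>0:\mu^2+\lambda>0\}$. Let $a(\mu)=ce^{\pm\mu z}$ satisfy $0<a\le1$ on $I$. Then, with a universal constant $C$,
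\[
 \Big|\int_IJ_0\big(\rho\sqrt{\mu^2+\lambda}\big)a(\mu)\,d\mu\Big|\le\frac C{|x|}.
\]
\end{lemma}

\begin{proof}
The bound $1/|z|$ follows from $|J_0|\le1$, so we only need the bound $C/\rho$. By the second mean value theorem and a rescaling, we may take $a=1$, $\rho=1$ and $I$ bounded. The expansion
\[
 \sqrt{\pi s/2}\,J_0(s)=\cos(s-\pi/4)+(8s)^{-1}\sin(s-\pi/4)+O(s^{-2})
\]
shows that $J_0(s)$ and $\sqrt sJ_0(s)$ are bounded and have bounded primitives on $[0,\infty[$. With $s=\sqrt{\mu^2+\lambda}$, the integral becomes $\int J_0(s)s(s^2-\lambda)^{-1/2}ds$ over an interval.

If $\lambda\le0$, the factor $s(s^2-\lambda)^{-1/2}$ is monotone and at most $1$, and the second mean value theorem applies. If $\lambda=k^2>0$, we write the integrand as $\sqrt sJ_0(s)b(s)$, where $b(s)=(s/(s^2-k^2))^{1/2}$ is decreasing and $b(s)\le(s-k)^{-1/2}$. The part $s<k+1$ is estimated by absolute values, and the part $s>k+1$ by the second mean value theorem.
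\end{proof}

For $\tau>0$ and $\lambda\in\R$, Faddeev's Green function $G_\lambda$ is the inverse Fourier transform of $1/p_\lambda$, where
\[
 p_\lambda(\xi)=|\xi'|^2+(\xi_3+i\tau)^2-\lambda .
\]
The function $1/p_\lambda$ is bounded at infinity. It is locally integrable, since
\begin{equation}\label{eq.locint}
 |p_\lambda|^{-1}\le|\re p_\lambda|^{-1/2}|2\tau\xi_3|^{-1/2}.
\end{equation}
The representation of $G_\lambda$ by Bessel integrals used below is classical. What we need from it is the uniformity of the bound.

\begin{lemma}\label{lem.faddeev}
We have $|G_\lambda(x)|\le C/|x|$ a.e., with $C$ independent of $\tau>0$ and $\lambda\in\R$.
\end{lemma}

\begin{proof}
Set $\mu^2=|\xi'|^2-\lambda$, with $\mu>0$ when $\mu^2>0$. For $\mu^2\ne\tau^2$, the inverse transform of $1/p_\lambda$ in $\xi_3$ is the integrable fundamental solution of $e^{\tau z}(-\partial_z^2+\mu^2)e^{-\tau z}$, namely
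\[
 \frac{e^{\tau z-\mu|z|}}{2\mu}\quad\text{if }\mu^2>\tau^2,\qquad\qquad
 \mathbf 1_{z<0}\,e^{\tau z}\frac{\sinh\mu z}{\mu}\quad\text{if }\mu^2<\tau^2 .
\]
This function of $(\xi',z)$ is bounded, and it is integrable in $\xi'$ for $z\ne0$. We invert the transform in $\xi'$ in polar coordinates, and abbreviate $J(\mu)=J_0(\rho\sqrt{\mu^2+\lambda})$. For $z>0$ we get
\[
 4\pi G_\lambda=\int_{M\cap]\tau,\infty[}J(\mu)e^{(\tau-\mu)z}d\mu ,
\]
while for $z<0$
\[
 4\pi G_\lambda=\int_MJ(\mu)e^{(\tau+\mu)z}d\mu-\int_{M\cap]0,\tau[}J(\mu)e^{(\tau-\mu)z}d\mu-2e^{\tau z}Z .
\]
Here $Z$ is the contribution of imaginary $\mu$. It vanishes if $\lambda\le0$, and for $\lambda=k^2>0$
\[
 Z=\int_0^kJ_0\big(\rho\sqrt{k^2-t^2}\big)\sin(t|z|)\,dt .
\]
Lemma \ref{lem.bessel} applies to the three integrals in $\mu$. To estimate $Z$ we use Sommerfeld's formula
\[
 \frac{e^{ik|x|}}{|x|}=\int_0^\infty J(\mu)e^{-\mu|z|}d\mu+i\int_0^kJ_0\big(\rho\sqrt{k^2-t^2}\big)e^{it|z|}dt ,
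\]
which is the same computation for the kernel of $R_0(k)$. Its real part gives
\[
 Z=\int_0^\infty J(\mu)e^{-\mu|z|}d\mu-\frac{\cos k|x|}{|x|},
\]
and Lemma \ref{lem.bessel} applies once more.
\end{proof}

The operator $p_\lambda(D)^{-1}$ is in general unbounded on $L^2$. We now damp it without losing the pointwise bound. From now on $P=-\Delta-1$.

\begin{proposition}\label{prop.Q}
Let $W\ge0$ with $\|W\|_F\le1$. Let $\eta\in\R^3\setminus\{0\}$, $\kappa=(1+|\eta|^2)^{1/2}$ and $0<\eps\le\kappa^2$, and let $\Sigma$ be the Fourier multiplier $\sgn(\eta\cdot\xi)$. Then
\[
 e^{\eta\cdot x}Pe^{-\eta\cdot x}+i\eps\Sigma\colon H^1\to H^{-1}
\]
has a bounded inverse $Q$, and with a universal constant $C$
\begin{equation}\label{eq.Q}
 \|W^{1/2}QW^{1/2}\|+\eps^{1/2}\big(\|QW^{1/2}\|+\|W^{1/2}Q\|+\kappa^{-1}\|\nabla QW^{1/2}\|\big)\le C .
\end{equation}
\end{proposition}

\begin{proof}
After a rotation, $\eta=(0,0,\tau)$. The symbol is $q=p_1+i\eps\sgn\xi_3$, and
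\begin{equation}\label{eq.qlow}
 |q|^2=(|\xi|^2-\kappa^2)^2+(2\tau|\xi_3|+\eps)^2\ge\big||\xi|^2-\kappa^2-i\eps\big|^2 .
\end{equation}
This proves invertibility. For $\xi_3\ne0$, the function $s\mapsto(p_1+s)^{-1}$ is bounded and holomorphic in the half plane $\xi_3\im s\ge0$. Poisson's formula then gives
\[
 \frac1{q(\xi)}=\frac1\pi\int_\R\frac{\eps}{s^2+\eps^2}\,\frac{ds}{p_{1-s}(\xi)} .
\]
By \eqref{eq.locint}, the integral of the absolute values is at most $C|\eps\tau\xi_3|^{-1/2}$. We may therefore test against Schwartz functions and use Fubini's theorem. By Lemma \ref{lem.faddeev}, the convolution kernel of $Q$ is bounded by $C/|x|$.

Multiplication by $W^{1/2}$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Hence it is enough to test the operators on the dense set of $h\in L^2$ such that $F=W^{1/2}h\in L^\infty_c$. We have $|QF|\le CN|F|$, and \eqref{eq.basic} bounds the first term in \eqref{eq.Q}.

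Next let $v=(-\Delta-\kappa^2-i\eps)^{-1}F$. By \eqref{eq.basic},
\[
 \big|\,\|\nabla v\|^2-(\kappa^2+i\eps)\|v\|^2\big|=|(F,v)|\le\|h\|^2 .
\]
Thus $\eps\|v\|^2\le\|h\|^2$ and $\|\nabla v\|^2\le2\kappa^2\eps^{-1}\|h\|^2$. By \eqref{eq.qlow} and Plancherel's theorem, the same bounds hold for $QF$ and $Q^*F$ in place of $v$. This controls the three remaining terms.
\end{proof}

\section{A Carleman estimate}\label{sec.carl}

All constants in this section are universal. In particular they do not depend on the parameter $m>0$. With $r=|x|$ and $s=r/m$, we define the radial functions
\[
 \tau=\frac{s^{-1/4}}{1+s},\qquad\phi(r)=\int_0^r\tau,\qquad
 \kappa=(1+\tau^2)^{1/2},\qquad\ell=\frac r{(1+r\tau)^{1/2}},\qquad\eps=\frac\kappa\ell .
\]
For each $m$ the function $\phi$ is bounded, while $\tau\to\infty$ uniformly on bounded sets as $m\to\infty$. We also set
\[
 w=e^\phi(\kappa\ell)^{1/2},\qquad
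 \|u\|_Y^2=\int e^{2\phi}\big(\kappa^2|u|^2+|\nabla u|^2\big)
 =\int w^2\eps\big(|u|^2+\kappa^{-2}|\nabla u|^2\big),
\]
and we note that $w\eps^{-1/2}=\ell e^\phi$. The central result of the paper is the following.

\begin{proposition}\label{prop.carl}
There is a constant $C_0\ge1$ with the following property. Let $W\ge0$ with $\|W\|_F\le1$. Let $u\in H^1$ and $h,g\in L^2$ have compact supports in $\{|x|\ge20\}$, and assume $Pu=W^{1/2}h+g$. Then
\begin{equation}\label{eq.carl}
 \|wW^{1/2}u\|+\|u\|_Y\le C_0\big(\|wh\|+\|\ell e^\phi g\|\big).
\end{equation}
\end{proposition}

We first prove an $L^2$ estimate, which is a variant of the one in \cite[Section 3]{KT}.

\begin{lemma}\label{lem.L2}
If $u\in H^2$ has compact support in $\{|x|>10\}$, then $\|u\|_Y\le C\|\ell e^\phi Pu\|$.
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. In polar coordinates $x=r\omega$, put $v=re^\phi u$, $F=re^\phi Pu$ and $\psi=\tau^2-\tau'$, where a prime denotes $\partial_r$. Then
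\[
 F=-v''+2\tau v'-r^{-2}\Delta_\omega v-(1+\psi)v .
\]
We multiply by $2r\overline{v'}$, take real parts, and integrate by parts with respect to $dr\,d\omega$:
\begin{equation}\label{eq.mult}
 \iint(1+4r\tau)|v'|^2+r^{-2}|\nabla_\omega v|^2+\big(1+(r\psi)'\big)|v|^2=2\re\iint rF\overline{v'} .
\end{equation}
From
\begin{equation}\label{eq.logtau}
 \frac{r\tau'}{\tau}=-\frac14-\frac s{1+s}
\end{equation}
and $(1+s)^3\ge1+3s\ge2\sqrt{3s}$ we obtain
\[
 (r\tau^2)'=\frac{\tau^2}2-\frac{2\sqrt s}{(1+s)^3}\ge\frac{\tau^2}2-\frac35,\qquad
 |(r\tau')'|\le\frac{2\tau}r\le\frac{\kappa^2}r .
\]
Thus $1+(r\psi)'\ge\frac3{10}\kappa^2$ for $r\ge10$. By the Cauchy--Schwarz inequality, \eqref{eq.mult} gives
\[
 \iint|v'|^2+r^{-2}|\nabla_\omega v|^2+\kappa^2|v|^2\le C\iint\ell^2|F|^2 .
\]
Since $re^\phi u'=v'-(\tau+1/r)v$, this is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.carl}]
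\textsc{Step 1:} localization. By \eqref{eq.logtau}, the logarithmic derivatives of $\tau$, $\kappa$ and $\ell$ are bounded by $2/r$. Since $\ell\le r$, we have $|\nabla\ell|\le2$. For $r\ge10$ we also have
\[
 |\nabla^2\phi|\le C\tau/r\le C\ell^{-2},\qquad\kappa\ell\ge1,
\]
and the last inequality means that $\ell^{-2}\le\eps\le\kappa^2$.

Choose a maximal family of points $x_j$, $|x_j|\ge20$, such that the balls $B(x_j,\ell_j/100)$ are disjoint. Here $\ell_j,\kappa_j,\eps_j$ denote the values at $x_j$. The balls $B(x_j,\ell_j/40)$ cover $\{|x|\ge20\}$. The balls $B_j=B(x_j,\ell_j/10)$ lie in $\{|x|>10\}$ and form a locally finite family with bounded overlap. Take $\chi_j,\tilde\chi_j\in C_0^\infty(B_j)$, with derivatives of order $i\le2$ bounded by $C\ell_j^{-i}$, such that $\sum\chi_j=1$ on $\{|x|\ge20\}$ and $\tilde\chi_j=1$ on $\supp\chi_j$. Then
\begin{equation}\label{eq.comm}
 |[P,\chi_j]v|+|[P,\tilde\chi_j]v|\le C\eps_j\big(|v|+\kappa_j^{-1}|\nabla v|\big)\mathbf 1_{B_j}.
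\end{equation}
On $B_j$ we have $\kappa\simeq\kappa_j$ and $\ell\simeq\ell_j$. By Taylor's formula, also
\[
 w\simeq w_j:=w(x_j)e^{\eta_j\cdot(x-x_j)}\quad\text{on }B_j,\qquad\eta_j=\nabla\phi(x_j).
\]
Let $Q_j,\Sigma_j$ be the operators of Proposition \ref{prop.Q} with parameters $\eta_j,\eps_j$.

\textsc{Step 2:} the bound for $\|u\|_Y$. Define
\[
 z_j=Q_j(W^{1/2}w_j\chi_jh),\qquad v_j=z_j/w_j,\qquad\tilde u=\sum\tilde\chi_jv_j ;
\]
the sum is finite. Since $w_j\nabla v_j=\nabla z_j-\eta_jz_j$, estimate \eqref{eq.Q} gives
\[
 \eps_j^{1/2}\big(\|w_jv_j\|+\kappa_j^{-1}\|w_j\nabla v_j\|\big)\le C\|w\chi_jh\| .
\]
Moreover $P\tilde u=W^{1/2}h+\tilde g$, where
\[
 \tilde g=\sum\big([P,\tilde\chi_j]v_j-i\eps_j\tilde\chi_jw_j^{-1}\Sigma_jz_j\big).
\]
Using \eqref{eq.comm}, the unitarity of $\Sigma_j$ and the bounded overlap, we obtain
\[
 \|\tilde u\|_Y+\|w\eps^{-1/2}\tilde g\|\le C\|wh\| .
\]
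Now $P(u-\tilde u)=g-\tilde g\in L^2$, so $u-\tilde u\in H^2$, with compact support in $\{|x|>10\}$. Lemma \ref{lem.L2} applied to $u-\tilde u$ gives
\begin{equation}\label{eq.Y}
 \|u\|_Y\le C\big(\|wh\|+\|\ell e^\phi g\|\big).
\end{equation}

\textsc{Step 3:} the bound for $\|wW^{1/2}u\|$. The function $y_j=w_j\chi_ju\in H^1$ satisfies
\[
 y_j=Q_j\big(W^{1/2}w_j\chi_jh+w_j\chi_jg+w_j[P,\chi_j]u+i\eps_j\Sigma_jy_j\big).
\]
By \eqref{eq.Q} and \eqref{eq.comm},
\[
 \|wW^{1/2}\chi_ju\|^2\le C\int_{B_j}w^2\Big(|h|^2+\eps^{-1}|g|^2+\eps|u|^2+\eps\kappa^{-2}|\nabla u|^2\Big).
\]
We sum over $j$ and use \eqref{eq.Y}.
\end{proof}

\section{The perturbed operator}\label{sec.pert}

If $V$ is real and $\beta(V)<1$, we can fix a real decomposition
\begin{equation}\label{eq.split}
 V=V_1+V_2,\qquad V_1\in L^\infty_c,\qquad\|V_2\|_F<1 .
\end{equation}
By the KLMN theorem, $\E$ is closed and bounded below on $H^1$, and $H$ is the associated selfadjoint operator. We define
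\[
 \beta_0=\frac1{2C_0}.
\]

\begin{proof}[Proof of Theorem \ref{th.eigen}]
Since $\beta$ is scale invariant, it suffices to consider the eigenvalue $1$. Let $u\in H^1$ solve $Pu=-Vu$. Choose \eqref{eq.split} with $\|V_2\|_F<\beta_0$, and set $W=|V_2|/\beta_0$.

Let $\zeta$ be smooth, with $\zeta=0$ for $|x|\le20$ and $\zeta=1$ for $|x|\ge21$. Let $\chi_R=\chi(\cdot/R)$, where $R>21$ and $\chi\in C_0^\infty$ equals $1$ on the unit ball. Then $u_R=\zeta\chi_Ru$ solves $Pu_R=W^{1/2}h+g$ with
\[
 h=-\beta_0(\sgn V_2)W^{1/2}u_R,\qquad g=-V_1u_R+[P,\zeta]u+[P,\chi_R]u .
\]
We apply \eqref{eq.carl}. The term $C_0\|wh\|=\frac12\|wW^{1/2}u_R\|$ is absorbed by the left hand side. Since $\ell/\kappa\le r/\tau$, we have
\[
 \|\ell e^\phi V_1u_R\|\le\|V_1r/\tau\|_{L^\infty}\|u_R\|_Y ,
\]
so this term is absorbed too when $m$ is large, independently of $R$. For fixed $m$, since $\phi$ is bounded and $\ell\le r$,
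\[
 \|\ell e^\phi[P,\chi_R]u\|\le C_m\|u\|_{H^1(|x|>R)}\to0\qquad\text{as }R\to\infty .
\]
In the limit we obtain, for all large $m$,
\[
 e^{\phi(22)}\|u\|_{L^2(|x|>22)}\le C\|\ell e^\phi[P,\zeta]u\|\le Ce^{\phi(21)}\|u\|_{H^1},
\]
with $C$ independent of $m$. As $m\to\infty$ we have $\phi(22)-\phi(21)\to\infty$, whence $u=0$ for $|x|>22$. The hypothesis on $V$ is translation invariant, so $u$ vanishes outside every ball of radius $22$. Thus $u=0$.
\end{proof}

In the rest of this section and in the next one, we assume $V\in K$ and $\beta(V)<1$. Although $\|V_2\|_K$ may be large, the Born series for $V_2$ converges. This comes from the following special case of \cite[Theorem 3.1]{FNV}, for the kernel $1/4\pi|x-y|$ and the measure $W\,dy$.

\begin{proposition}[Frazier--Nazarov--Verbitsky]\label{prop.FNV}
If $W\ge0$ and $\|W\|_F<1$, then $\sum_{j\ge0}(NW)^j1\le\exp(C\,N(W))$ pointwise, with $C$ depending only on $\|W\|_F$.
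\end{proposition}

We apply this to $W=\theta|V_2|$, with $\theta>1$ close to $1$, and obtain
\begin{equation}\label{eq.born0}
 \|(N|V_2|)^j\|_{L^\infty\to L^\infty}=\|(N|V_2|)^j1\|_{L^\infty}\le C\theta^{-j}.
\end{equation}
By duality, and by the identity $N(|V_2|N)^j=(N|V_2|)^jN$, it follows that
\begin{equation}\label{eq.born}
 \|(|V_2|N)^j\|_{L^1\to L^1}+\|(|V_2|N)^j\|_{K\to K}\le C\theta^{-j}.
\end{equation}

\begin{lemma}\label{lem.reg}
Let $g\in L^1$ and $g_0\in K$ be nonnegative, with $g\le g_0+|V|Ng$. Then $g\in K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.compact}, $g_1=g_0+|V_1|Ng\in K$. Iterating $g\le g_1+|V_2|Ng$, we get
\[
 g\le\sum_{j<n}(|V_2|N)^jg_1+(|V_2|N)^ng .
\]
By \eqref{eq.born}, the last term tends to zero in $L^1$ and the series converges in $K$.
\end{proof}

\section{Spectral calculus for the perturbed operator}\label{sec.spectral}

Let
\[
 \Gamma F(t,x)=\int\frac{F(t-|x-y|,y)}{4\pi|x-y|}\,dy
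\]
be the retarded solution of the free wave equation with source $F$, and set $T_W=W\Gamma$. The norm of $T_W$ on $L^1(\R^{1+3})$ is at most $\|W\|_K/4\pi$. Under the transform $\hat F(k)=\int e^{ikt}F(t)\,dt$, the operator $T_W$ becomes $WR_0(k)$. The goal of this section is the following result.

\begin{proposition}\label{prop.invert}
Let $V$ be as in Theorem \ref{th.bis}, and assume that zero is regular. Then $I+V\Gamma$ is invertible on $L^1(\R^{1+3})$, and $I+\Gamma V$ is invertible on $L^\infty(\R^{1+3})$.
\end{proposition}

We begin at fixed energy. By \eqref{eq.born}, the inverse $(I+V_2R_0(k))^{-1}$ exists on $L^1$, and it is uniformly bounded and strongly continuous for $\im k\ge0$. We can write
\begin{equation}\label{eq.factor}
 I+VR_0(k)=(I+V_2R_0(k))(I+\hat U(k)),\quad\hat U(k)=(I+V_2R_0(k))^{-1}V_1R_0(k).
\end{equation}
By Lemma \ref{lem.compact}, $\hat U(k)$ is compact and norm continuous in $k$. In particular, $I+VR_0(k)$ is invertible on $L^1$ whenever it is injective.

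\begin{lemma}\label{lem.fredholm}
Under the assumptions of Proposition \ref{prop.invert}, $I+VR_0(k)$ is invertible on $L^1$ for every real $k$. Given $f,g\in C_0^\infty$, let
\[
 A(k)=\big(R_0(k)(I+VR_0(k))^{-1}f,g\big).
\]
Then, at the energies $k^2$ with $k>0$, the spectral measure of $H$ associated with $f,g$ is
\begin{equation}\label{eq.stone}
 \frac k{\pi i}\big(A(k)-A(-k)\big)\,dk .
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may take $k\ge0$. Let $h\in L^1$ solve $h+VR_0(k)h=0$. Lemma \ref{lem.reg}, applied to $|h|$, gives $h\in K$. Thus $v=R_0(k)h$ is bounded, $h=-Vv$, and $v+R_0(k)Vv=0$. If \eqref{eq.reson} is assumed at $k$, we conclude that $h=0$.

In the remaining case, $k>0$ and $H$ has no positive eigenvalues. The number $(R_0(k)h,h)=-\int V|v|^2$ is real, so $v\in H^1$ by Lemma \ref{lem.goldberg}. Hence $Hv=k^2v$, and again $h=0$.

By \eqref{eq.factor}, the inverse exists and is strongly continuous on a neighbourhood of $\R$ in $\{\im k\ge0\}$, and $A$ is continuous there. For $k$ in this neighbourhood with $k^2\notin\R$, Lemma \ref{lem.reg} shows that $h=(I+VR_0(k))^{-1}f$ lies in $L^1\cap K\subset H^{-1}$. So $R_0(k)h\in H^1$ and $(H-k^2)R_0(k)h=f$. This means that $A(k)=((H-k^2)^{-1}f,g)$, and \eqref{eq.stone} is Stone's formula.
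\end{proof}

Let $\mathcal W$ be the space of bounded maps from $L^1(\R^3)$ to $L^1(\R;L^1(\R^3))$. It is a Banach algebra under convolution in $t$, and it acts by convolution on $L^1(\R^{1+3})$. We shall use the following case of \cite[Theorem 3]{BG1}.

\begin{proposition}[Beceanu--Goldberg]\label{prop.wiener}
Let $U\in\mathcal W$, and assume:

i) $\|\mathbf 1_{|t|>R}U\|_{\mathcal W}\to0$ as $R\to\infty$;

ii) some power $U^n$ is \emph{translation continuous}, that is, $\|U^n(\cdot-\delta)-U^n\|_{\mathcal W}\to0$ as $\delta\to0$;

iii) $I+\hat U(k)$ is invertible on $L^1(\R^3)$ for all real $k$.

\noindent Then $I+U$ has an inverse in $I+\mathcal W$.
\end{proposition}

For $W\in K$, the operator $T_W$ is the element
\[
 g\mapsto\mathbf 1_{t>0}\frac{W(x)}{4\pi t}\int_{|x-y|=t}g(y)\,dS(y)
\]
of $\mathcal W$. Integrating absolute values in $t$, we see that
\begin{equation}\label{eq.dom}
 \|T_{W_1}\cdots T_{W_n}\|_{\mathcal W}\le\big\||W_1|N\cdots|W_n|N\big\|_{L^1\to L^1}.
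\end{equation}
Let $\mathcal A$ be the closed subalgebra of $\mathcal W$, without unit, generated by the $T_W$ with $W$ continuous and compactly supported. Such functions are dense in $K_0$, so $T_W\in\mathcal A$ for all $W\in L^\infty_c$.

\begin{lemma}\label{lem.algebra}
Every $U\in\mathcal A$ satisfies (i) and (ii) of Proposition \ref{prop.wiener}, with $n=2$.
\end{lemma}

\begin{proof}
The elements satisfying (i) form a closed subalgebra. It contains the generators, since $\|\mathbf 1_{|t|>R}T_W\|_{\mathcal W}\le\|W\|_{L^1}/4\pi R$.

The translation continuous elements form a closed ideal, so for (ii) it suffices to consider a product $T_WT_{W'}$ of two generators. Given $x\ne y$, with $d=|x-y|$, parametrize the ellipsoid $|x-z|+|z-y|=t$ by
\[
 z=\tfrac12\big(x+y+t\,\omega_\parallel+\sqrt{t^2-d^2}\,\omega_\perp\big),\qquad\omega\in S^2,
\]
where $\omega_\parallel,\omega_\perp$ are the components of $\omega$ parallel and orthogonal to $x-y$. In these coordinates $dz=\frac12|x-z||z-y|\,dt\,d\omega$. Hence $T_WT_{W'}$ has the kernel
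\[
 b(t,x,y)=\frac{W(x)}{32\pi^2}\,\mathbf 1_{t>d}\int_{S^2}W'(z)\,d\omega .
\]
We must show that $\sup_y\iint|b(t-\delta,x,y)-b(t,x,y)|\,dt\,dx\to0$. For large $|y|$ we have $\iint|b|\,dt\,dx\le C/|y|$. For $y$ in a bounded set, $b$ is bounded and supported in a fixed bounded set of $(t,x)$, and apart from its jump at $t=d$ it is equicontinuous in $t$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.invert}]
Write $T_i=T_{V_i}$. By \eqref{eq.dom} and \eqref{eq.born}, $I+T_2$ is inverted by its Neumann series, and
\[
 I+V\Gamma=(I+T_2)(I+U),\qquad U=\sum_{j\ge0}(-T_2)^jT_1 .
\]
In general $T_2\notin\mathcal A$. However, we claim that $T_2^jT_1\in\mathcal A$ for all $j$. This is clear for $j=0$; assume it for $j$. Let $W_n\in L^\infty_c$ be the restriction of $V_2$ to $\{|x|\le n,\ |V_2|\le n\}$. Then $T_{W_n}T_2^jT_1\in\mathcal A$, and by \eqref{eq.dom}
\[
 \|(T_2-T_{W_n})T_2^jT_1\|_{\mathcal W}\le\big\||V_2-W_n|N\,(|V_2|N)^j|V_1|N\big\|_{L^1\to L^1}.
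\]
The operators $|V_2-W_n|N$ tend to zero strongly on $L^1$, by dominated convergence, while $(|V_2|N)^j|V_1|N$ is compact. So the right hand side tends to zero, and the claim is proved.

Thus $U\in\mathcal A$. Lemmas \ref{lem.algebra} and \ref{lem.fredholm}, together with \eqref{eq.factor}, allow us to apply Proposition \ref{prop.wiener}. Hence $I+V\Gamma$ is invertible. Finally, $I+\Gamma V$ is the transpose of $I+V\Gamma$, conjugated with the reflection $t\mapsto-t$.
\end{proof}

\section{Conclusion of the proofs}\label{sec.final}

\subsection{Theorems \ref{th.bis} and \ref{th.main}, part (a)}
By Theorem \ref{th.eigen} it is enough to prove Theorem \ref{th.bis}. Let $f\in C_0^\infty$, and consider the free wave
\[
 u_0(t,x)=\mathbf 1_{t>0}\frac t{4\pi}\int_{S^2}f(x+t\omega)\,d\omega .
\]
It is bounded. Using $|f(x+t\omega)|\le\int_t^\infty|\nabla f(x+r\omega)|\,dr$, we get
\begin{equation}\label{eq.u0}
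 |tu_0|\le\frac{\|\nabla f\|_{L^1}}{4\pi},\qquad\int|u_0|\,dt\le N|f|,\qquad\int|\partial_tu_0|\,dt\le2N|\nabla f| .
\end{equation}
Hence $Vu_0$ and $V\partial_tu_0$ belong to $L^1(\R^{1+3})$. Define
\[
 F=(I+V\Gamma)^{-1}(Vu_0),\qquad v=u_0-\Gamma F,
\]
so that $F=Vv$ and $(I+\Gamma V)v=u_0$. The inverse commutes with time translations, whence $\partial_tF=(I+V\Gamma)^{-1}(V\partial_tu_0)$. Therefore $F^*(x)=\sup_t|F(t,x)|$ satisfies
\begin{equation}\label{eq.Fstar}
 \|F^*\|_{L^1}\le\|\partial_tF\|_{L^1(\R^{1+3})}\le C\|\nabla f\|_{L^1}.
\end{equation}
Moreover $F^*\le\|u_0\|_{L^\infty}|V|+|V|NF^*$. By Lemma \ref{lem.reg} we have $F^*\in K$, and so $v$ is bounded.

Let $\theta_n(t)=\max\{-n,\min\{t,n\}\}$. Then
\[
 (I+\Gamma V)(\theta_nv)=\theta_nu_0+\int\frac{\theta_n(t-|x-y|)-\theta_n(t)}{4\pi|x-y|}F(t-|x-y|,y)\,dy .
\]
By \eqref{eq.u0} and \eqref{eq.Fstar}, the right hand side is bounded by $C\|\nabla f\|_{L^1}$. We apply Proposition \ref{prop.invert} and let $n\to\infty$, obtaining
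\begin{equation}\label{eq.tv}
 \|tv\|_{L^\infty(\R^{1+3})}\le C\|\nabla f\|_{L^1}.
\end{equation}

It remains to relate $v$ to $S(t)$. For $g\in C_0^\infty$, the function $a(t)=(v(t),g)$ is integrable, because $N|g|$ is bounded. Since
\[
 \hat v=R_0(f-\hat F)=R_0(I+VR_0)^{-1}f,
\]
we have $\hat a=A$. The odd function $B(k)=A(k)-A(-k)$ is bounded. It is also integrable, because \eqref{eq.stone} is a finite measure. By the spectral theorem and Fourier inversion, for a.e.\ $t$,
\[
 (S(t)\Pi f,g)=\frac1{\pi i}\int_0^\infty\sin(tk)B(k)\,dk=\frac1{2\pi}\int_\R e^{-itk}B(k)\,dk=a(t)-a(-t).
\]
By \eqref{eq.tv} and continuity in $t$, we have $|(S(t)\Pi f,g)|\le Ct^{-1}\|\nabla f\|_{L^1}\|g\|_{L^1}$ for all $t>0$. This is \eqref{eq.proj}.

\subsection{Theorems \ref{th.bis} and \ref{th.main}, part (b)}\label{sub.b}
Assume (i). Then $H\ge0$ has trivial kernel, so $\Pi=I$. If $h\in L^1$ solves $h+VNh=0$, then $h\in L^1\cap K$ by Lemma \ref{lem.reg}. Hence $v=Nh\in\dot H^1$ and $\E(v)=0$. Since (i) extends to $\dot H^1$ by density, $h=0$. By \eqref{eq.factor}, $I+VN$ is invertible on $L^1$, so its transpose $I+NV$ is injective on $L^\infty$. Thus zero is regular, and (ii) follows from part (a).

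The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Assume (iv). The nonnegative spectrum contributes at most $t\|f\|^2$ to $|(S(t)f,f)|$, while any spectral mass on $]-\infty,0[$ gives a positive, exponentially growing contribution. Hence $H\ge0$, and for every $f\in C_0^\infty$
\begin{equation}\label{eq.abel}
 \big((H+\sigma^2)^{-1}f,f\big)=\int_0^\infty e^{-\sigma t}(S(t)f,f)\,dt=o(1/\sigma)\qquad\text{as }\sigma\downarrow0 .
\end{equation}
On the Hilbert space $\dot H^1$, the form $\E$ is represented by the nonnegative operator $I+NV_2+NV_1$. Here $NV_2$ has norm less than $1$, and $NV_1$ is compact by Rellich's theorem. If (i) fails, this Fredholm operator has a real null vector $\psi\ne0$.

We have $V_1\psi\in L^1\cap K$, so $h=-(I+V_2N)^{-1}V_1\psi\in L^1\cap K$ by \eqref{eq.born}. Both $\psi$ and $Nh$ solve $(I+NV_2)y=-NV_1\psi$ in $\dot H^1$, and therefore $\psi=Nh$. Minkowski's inequality now gives $\|\psi\|_{L^2(|x|<R)}^2\le CR$.

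Let $\chi\in C_0^\infty$ be real and equal to $1$ near the origin, and set $\chi_\sigma=\chi(\sigma x)$. Testing the equation for $\psi$ with $\chi_\sigma^2\psi$, we find $\E(\chi_\sigma\psi)=\int|\nabla\chi_\sigma|^2\psi^2$. Thus $\E(\chi_\sigma\psi)+\sigma^2\|\chi_\sigma\psi\|^2\le C\sigma$. By the Cauchy--Schwarz inequality and \eqref{eq.abel},
\[
 |(f,\chi_\sigma\psi)|^2\le C\sigma\big((H+\sigma^2)^{-1}f,f\big)\to0 .
\]
Hence $\psi=0$, a contradiction.

\subsection{Theorem \ref{th.neg}}
Write $W=-V$. If $W\in K$ and $\|W\|_F<1$, the energy is coercive and we can take $V_1=0$ in \eqref{eq.split}. A bounded solution of the equation in \eqref{eq.reson} satisfies $|v|\le(NW)^j|v|$ for all $j$, so it vanishes by \eqref{eq.born0}. Theorem \ref{th.bis} then gives \eqref{eq.disp}.

Conversely, assume \eqref{eq.besov}. As in Section \ref{sub.b}, we have $H\ge0$. Let $R_\sigma=(H+\sigma^2)^{-1}$ and $N_\sigma=(-\Delta+\sigma^2)^{-1}$. Take $0\le\chi\in C_0^\infty$, $\chi\ne0$, and $f=\chi(\sigma x)$, so that $\|f\|_{\dot B^1_{1,1}}\le C\sigma^{-2}$. Then
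\[
 \sigma^4R_\sigma^2f=\frac{\sigma^3}2\int_0^\infty te^{-\sigma t}S(t)f\,dt
\]
is bounded in $L^\infty$, uniformly in $\sigma$. Since $\E(|u|)\le\E(u)$, the operator $R_\sigma$ preserves positivity. Iterating $R_\sigma=N_\sigma+N_\sigma WR_\sigma$, we get
\[
 C\ge\sigma^4R_\sigma N_\sigma f\ge\sum_{j\ge0}(N_\sigma W)^j\big[\chi_1(\sigma\,\cdot)\big],\qquad\chi_1=(1-\Delta)^{-2}\chi>0 .
\]
Let $\sigma\to0$ along a sequence. By Fatou's lemma, $h=\sum_{j\ge0}(NW)^j1$ is essentially bounded. In particular $N(W)$ is bounded a.e., hence everywhere by lower semicontinuity, and $W\in K$. Finally, as in \cite[Section 3]{FNV}, we have
\[
 N(Wh)=h-1\le(1-1/\|h\|_{L^\infty})\,h,
\]
and Schur's test gives $\|W\|_F<1$.

\subsection{Theorem \ref{th.example}}
We use thin circular waveguides, whose potential averages out at low frequency but is attractive at frequency $1$. The binding mechanism is that of a weak well in two dimensions \cite{Si}.

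Let $(\rho,\theta,z)$ be cylindrical coordinates and $n$ a large integer, and set
\[
 s=\big((\rho-n)^2+z^2\big)^{1/2},\qquad V_n=-\frac{20}{\log n}\cos(2n\theta)\,\mathbf 1_{s<1}.
\]
Since $\|\mathbf 1_{s<1}\|_K\le C\log n$, we have $\|V_n\|_K\le C$. An integration by parts in $\theta$ gives
\[
 \Big|\int V_n|u|^2\Big|\le\frac{40}{\log n}\|\mathbf 1_{s<1}u\|\,\|\nabla u\|\le\frac C{\sqrt{\log n}}\|\nabla u\|^2 .
\]
Choose $n_j$, $j\ge1$, so that these last constants have sum at most $1/2$. Choose $x_j$ so that the balls $B(x_j,2^jn_j)$ are disjoint, and let $V=\sum V_{n_j}(\cdot-x_j)$. Outside the $j$-th ball, the Newtonian potential of $|V_{n_j}(\cdot-x_j)|$ is at most $C2^{-j}$. Thus $V\in K$. Moreover $V$ is bounded and tends to zero at infinity, and $\E(u)\ge\frac12\|\nabla u\|^2$.

Fix a large $n=n_j$ and move $x_j$ to the origin. Put
\[
 \gamma=n^{-3/10},\qquad L=n\gamma^2=n^{2/5},\qquad\Omega=\{s<L\}.
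\]
Let $X$ be the space of $u\in H^1_0(\Omega)$ which change sign under the rotation $\theta\mapsto\theta+\pi/n$. Their angular frequencies are odd multiples of $n$, so that
\begin{equation}\label{eq.sector}
 \|\nabla u\|^2\ge\int n^2\rho^{-2}|u|^2\ge(1-2\gamma^2)\|u\|^2,\qquad u\in X .
\end{equation}
Let $\lambda$ be the minimum of $\E$ on $\{u\in X:\|u\|=1\}$, attained at a real function $\psi$. The rotation preserves $V_n$, so $(-\Delta+V-\lambda)\psi=0$ in $\Omega$.

To estimate $\lambda$ we use $\varphi=b(s)\cos n\theta$, where $b=1$ for $s\le1$, $b=1-4\log s/\log n$ for $1\le s\le n^{1/4}$, and $b=0$ beyond. On the support of $b$ we have $n^2/\rho^2=1+O(n^{-3/4})$. Hence
\[
 \E(\varphi)-\|\varphi\|^2=\pi n\Big(\frac{8\pi}{\log n}-\frac{10\pi}{\log n}+O(n^{-1/4})\Big),\qquad\|\varphi\|^2\le\pi^2n^{3/2}.
\]
Together with \eqref{eq.sector}, this gives for large $n$
\[
 \frac12\le\lambda\le1-\frac1{\sqrt n\log n}\le1-5\gamma^2 .
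\]

We now use Agmon's method. The function $y=e^{\gamma s}\psi\in X$ satisfies $\E(y)-\lambda\|y\|^2=\gamma^2\|y\|^2$. By \eqref{eq.sector}, the left hand side is at least $3\gamma^2\|y\|^2-e^{2\gamma}\|V_n\|_{L^\infty}$. It follows that $\|y\|\le1/\gamma$, and then that $\|y\|_{H^1}\le C/\gamma$. Since $\gamma L=n^{1/10}$, the $H^1$ norm of $\psi$ on $\{s>L/2\}$ is $O(n^{-p})$ for every $p$.

Let $f=\chi(s/L)\psi$, where $\chi$ is smooth, equals $1$ on $[0,1/2]$ and vanishes beyond $3/4$. Then $f\in H^2$ is supported in $B(0,2n)$, and
\[
 \|f\|=1+o(1),\qquad\|(H-\lambda)f\|=O(n^{-p})\quad\text{for every }p .
\]
Since $H\ge0$, Duhamel's formula gives
\[
 \Big\|S(t)f-\frac{\sin t\sqrt\lambda}{\sqrt\lambda}f\Big\|\le t^2\|(H-\lambda)f\| .
\]
We choose $t\simeq n^4$ with $\sin t\sqrt\lambda=1$, and obtain $(S(t)f,f)\ge1/2$.

On the other hand, \eqref{eq.besov} would extend to $f$ by mollification. Since
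\[
 \|f\|_{L^1}+\|f\|_{\dot B^1_{1,1}}\le C\big(\|f\|_{L^1}+\|\Delta f\|_{L^1}\big)\le Cn^{3/2},
\]
it would give $|(S(t)f,f)|\le Cn^3/t\le C/n$. For large $j$ this is a contradiction, and Theorem \ref{th.example} is proved.

\end{document}
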